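\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\head}[1]{\par\bigskip\bigskip\noindent{\bf #1.}\par\nobreak\medskip}
\newcommand{\stat}[1]{\par\bigskip\noindent{\bf #1.}\ }
\newcommand{\pf}{\par\medskip\noindent{\sc Proof}.\ }
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\large\bf A SHORT PROOF OF THE EKLOF--SHELAH THEOREM\\
ON NON-STANDARD UNISERIAL MODULES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent
{\bf Abstract:} {\small Eklof and Shelah proved that ZFC + GCH does not
decide a criterion, originating with Osofsky, for a valuation domain of
cardinality $\aleph_1$ to have a non-standard uniserial module. We give a
shorter proof. The ring which refutes the criterion is obtained by
intersecting fields of Hahn series.}

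\bigskip

\noindent
{\small {\it Mathematics Subject Classification}. Primary 13L05, 03E35;
Secondary 13C05, 13A18, 03E75.}

\head{Introduction}

The evident uniserial modules over a valuation domain are the subquotients
of its quotient field. Shelah [Sh1] discovered that there can be others,
now called non-standard. Fuchs and Salce [FS] obtained examples from the
diamond principle, and Osofsky [O1, O2] gave direct constructions in ZFC.
She also conjectured that their existence is governed by the incompleteness
of certain quotients of the ring. Eklof and Shelah [ES1] measured this
incompleteness by an invariant $\Gamma$, and recast the conjecture as saying
that $\Gamma\neq0$ is necessary and sufficient. They proved that this holds
if V = L, but fails, for every residue field of cardinality $\le\aleph_1$,
under CH and Shelah's forcing axiom Ax($S$). We reprove both statements
(Theorems 4 and 11 below; Theorems 6 and 14 of [ES1]). For related theorems
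of ZFC, see [ES2].

The difficulty lies in the second statement. One needs a ring which is
incomplete at stationarily many levels, and over which the forcing that
makes a uniserial module standard is nevertheless proper. The only proof
known to us is that of [ES1]. It derives properness from two conditions: the
vanishing of a second invariant $\Gamma'$, and a category hypothesis on
spaces of Cauchy sequences over countable subrings. The ring is then built
by two nested transfinite recursions which maintain closure under
truncation. Each condition requires a Cantor tree of algebraically
independent series.

Here a single requirement replaces both conditions: a certain proper
subfield must meet every countably coded set of uncountable transcendence
degree. Such subfields come from Bernstein's diagonal argument (cf.\ [K] for
Bernstein subfields of the reals). They are chosen at the different levels
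independently of one another, and the ring is defined by an intersection.
The Cantor trees give way to the remark that two elements of a field cannot
differ by an element whose value the field omits.

Several ideas are retained from [ES1]: the value group (used earlier in [FS]
and [O2]), the forcing, the splitting of conditions by new monomials, and
the use of transcendence to keep one limit out of the ring. The diamond
argument is in essence that of Fuchs and Salce. We use no lemma of [ES1]. As
in that paper, we quote Jensen's theorem on diamonds and Shelah's theorem on
the consistency of Ax($S$).

\head{Preliminaries}

Let $R$ be a valuation domain with maximal ideal $P$ and quotient field
$Q\ne R$. A module $U$ is {\em uniserial} if, of any two of its elements,
one is a multiple of the other. It is {\em standard} if $U\cong J/A$ for
some submodules $A\subseteq J$ of $Q$. For $0\ne a\in U$, write $\Ann(a)$
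for the annihilator of $a$, and put
$$D(a)=\bigcup\{r^{-1}R : r\in R,\ a\in rU\}.$$
The {\em type} of $U$ is the isomorphism class of $D(a)/\Ann(a)$; by Lemma
1(i) it does not depend on $a$. After dividing by an element of
$J\setminus A$, we always write a type as $J/A$ with $A\subseteq P$ and
$R\subseteq J$. Then $1+A$ is a group of units. Call $a\in U$ a {\em base
point} for $J/A$ if $\Ann(a)=A$ and $D(a)=J$.

\stat{LEMMA 1} {\it Let $U$ be uniserial.

{\rm (i)} If $rb=a\ne0$ in $U$, then the solutions of $rx=a$ are the
elements $ub$ with $u\in1+\Ann(a)$. Moreover $\Ann(b)=r\Ann(a)$ and
$D(b)=rD(a)$.

{\rm (ii)} If $U$ has type $J/A$, then it has a base point for $J/A$.

{\rm (iii)} If $U$ is standard and $a$ is a base point for $J/A$, then some
isomorphism $J/A\to U$ takes $1+A$ to $a$.}

\pf (i) Of two solutions, one is a multiple of the other, and the multiplier
$u$ satisfies $(u-1)a=0$. This gives the first assertion. It follows that
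$s$ divides $b$ if and only if $rs$ divides $a$, whence $D(b)=rD(a)$. If
$sb=0$, then $r\notin sR$, so $s\in rR$; hence $\Ann(b)=r\Ann(a)$.

For the rest, note that a non-zero element $w=q+A'$ of a standard module
$J'/A'$ has $\Ann(w)=q^{-1}A'$ and $D(w)=q^{-1}J'$. If $w$ is a base point
for $J/A$, multiplication by $q$ is therefore an isomorphism $J/A\to J'/A'$
taking $1+A$ to $w$. This proves (iii). For (ii), take $0\ne b\in U$ and an
isomorphism $D(b)/\Ann(b)\to J/A$, and let $q+A$ be the image of the coset
of $1$. Then $\Ann(b)=q^{-1}A$ and $D(b)=q^{-1}J$. If $q\in R$, we can solve
$qa=b$; otherwise put $a=q^{-1}b$. By (i), $a$ is a base point. \eop

From now on $|R|=\aleph_1$. Write $J=\bigcup_{\nu<\lambda}r_\nu^{-1}R$,
where $\lambda\le\omega_1$, $r_0=1$, and $r_\nu/r_\mu\in P$ for $\mu<\nu$.
We can take $\lambda$ countable exactly when $J$ is countably generated. Let
$\delta<\lambda$ be a limit ordinal. A sequence
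$\langle x_\nu:\nu<\delta\rangle$ in $R$ is {\em Cauchy} if
$x_\nu-x_\mu\in r_\mu A$ whenever $\mu<\nu$. A {\em limit} of it is an
$x\in R$ with $x-x_\nu\in r_\nu A$ for all $\nu<\delta$. We say that $R$ is
{\em complete at $\delta$} if every such sequence has a limit, that is, if
$R/\bigcap_{\nu<\delta}r_\nu A$ is complete in the topology given by the
$r_\nu A$.

\stat{Definition 2} For $E\subseteq\omega_1$, let $\tilde E$ be its class
modulo agreement on a closed unbounded set (a {\em cub}). Thus
$\tilde E\neq0$ means that $E$ is stationary. Put $\Gamma_R(J/A)=0$ if $J$
is countably generated. Otherwise put $\Gamma_R(J/A)=\tilde E$, where
$$E=\{\delta<\omega_1:\delta\hbox{ is a limit ordinal and $R$ is not
complete at }\delta\}.$$
This is the invariant of [ES1]. Different choices of generators give the
same set $E$ on a cub.

\bigskip

To a uniserial module $U$ with base point $a$ we attach a tree $T$, with
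levels
$$T_\nu=\{b\in U:r_\nu b=a\}\qquad(\nu<\lambda).$$
The levels are non-empty because $D(a)=J$, and disjoint because
$A\subseteq P$. The predecessor of $b\in T_\nu$ at level $\mu\le\nu$ is
$b\rest\mu=(r_\nu/r_\mu)b$. A {\em branch of length $\alpha$} is an
increasing sequence $\langle b_\nu:\nu<\alpha\rangle$ with $b_\nu\in T_\nu$.

By Lemma 1(i), $1+A$ acts transitively on $T_\nu$, and the elements of
$T_\nu$ have annihilator $r_\nu A$. Hence a node $d\in T_\delta$ provides
coordinates for the lower levels: for $\nu<\delta$ and $b\in T_\nu$, choose
$u_b\in1+A$ with $b=u_b(d\rest\nu)$. Then, for $u\in1+A$,
\begin{equation}
b\le ud\iff u-u_b\in r_\nu A. \tag{$\dagger$}
\end{equation}
Likewise $u_{b'}-u_b\in r_\nu A$ when $b\le b'$. So the coordinates along a
branch of limit length $\delta$ form a Cauchy sequence.

\stat{LEMMA 3} {\it {\rm (i)} Every node of $T$ extends to every higher
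level.

{\rm (ii)} If $R$ is complete at $\delta$, every branch of length $\delta$
has an upper bound in $T_\delta$.

{\rm (iii)} A branch $\langle b_\nu:\nu<\lambda\rangle$ determines an
isomorphism $J/A\to U$ taking $r_\nu^{-1}+A$ to $b_\nu$. Such a branch
exists if $\lambda$ is countable.}

\pf In the notation above, $u_bd$ extends $b$, which gives (i). For (ii), a
limit $u$ of the coordinates lies in $1+A$, and $ud$ is an upper bound by
($\dagger$). In (iii), the stated values define compatible isomorphisms
$r_\nu^{-1}R/A\to Rb_\nu$. To see that their union is onto, let
$x\in U\setminus Ra$. Then $rx=a$ for some $r$, and $r_\nu=rs$ for some
$\nu<\lambda$ and $s\in R$. By Lemma 1(i), $x$ is a multiple of $sb_\nu$.
The last assertion follows by applying (i) along a cofinal sequence in
$\lambda$ of length at most $\omega$. \eop

\head{The conjecture}

In the form given to it in [ES1], the conjecture is the following statement
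about all valuation domains $R$ of cardinality $\aleph_1$ and all types
$J/A$:
\begin{equation}
\hbox{\it $R$ has a non-standard uniserial of type $J/A$}
\iff\Gamma_R(J/A)\ne0. \tag{$*$}
\end{equation}

By Jensen's theorem (see [D]), V = L implies $\diamondsuit(E)$ for every
stationary $E\subseteq\omega_1$. That is, given a set $\Omega$ of
cardinality $\aleph_1$, there are functions $f_\delta:\delta\to\Omega$
($\delta\in E$) such that every $f:\omega_1\to\Omega$ satisfies
$f\rest\delta=f_\delta$ for stationarily many $\delta\in E$.

\stat{THEOREM 4} (V = L) {\it The conjecture $(*)$ holds.}

\pf Suppose that $\Gamma_R(J/A)=0$ and that $U$ has type $J/A$. If $J$ is
countably generated, $U$ is standard by Lemma 3(iii). Otherwise $R$ is
complete at every point of some cub. Climbing $T$ along this cub by Lemma
3(i) and (ii), we obtain a branch of length $\omega_1$, so again $U$ is
standard.

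Now suppose that the set $E$ of Definition 2 is stationary, and take
functions $f_\delta$ as above with $\Omega=\omega_1\times\omega_1$. Put
$w_\nu=r_\nu^{-1}+A$ and $W_\alpha=\bigcup_{\nu<\alpha}Rw_\nu$. For
$\delta\in E$, choose a Cauchy sequence $\langle x_\nu:\nu<\delta\rangle$
without a limit. Adding a constant, we may assume that $x_0=1$. Then
$\langle x_\nu w_\nu:\nu<\delta\rangle$ is a branch in the tree of
$W_\delta$, so $w_\nu\mapsto x_\nu w_\nu$ defines an automorphism
$\theta_\delta$ of $W_\delta$ fixing $w_0$. It is not multiplication by any
$x\in R$, since such an $x$ would be a limit of the sequence.

We build a continuous chain of modules $U_\alpha$ ($0<\alpha\le\omega_1$),
with $U_\alpha\subseteq\alpha\times\omega_1$ as a set. Each will be
uniserial, and one element $a$ will be a base point of every $U_\alpha$ for
the type $W_\alpha$. Call a map {\em pointed} if it takes $w_0$ to $a$.
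Start with a copy of $W_1$, and take unions at limits. Given $U_\alpha$ with
$\alpha<\omega_1$, Lemma 3(iii) lets us choose a pointed isomorphism
$h_\alpha:W_\alpha\to U_\alpha$. Choose $U_{\alpha+1}\supseteq U_\alpha$ so
that $h_\alpha$ extends to an isomorphism
$h_\alpha^+:W_{\alpha+1}\to U_{\alpha+1}$. We impose one rule: if
$\delta\in E$ and $w_\nu\mapsto f_\delta(\nu)$ defines a pointed isomorphism
$\psi:W_\delta\to U_\delta$, then $h_\delta=\psi\theta_\delta$.

The module $U=U_{\omega_1}$ has type $J/A$. If it is standard, Lemma 1(iii)
gives a pointed isomorphism $\varphi:J/A\to U$. The $W_\alpha$ and
$U_\alpha$ are countably generated for $\alpha<\omega_1$, so
$\varphi(W_\delta)=U_\delta$ on a cub. Choose $\delta\in E$ in this cub with
$f_\delta(\nu)=\varphi(w_\nu)$ for all $\nu<\delta$. Then
$h_\delta=\varphi\theta_\delta$. Both $h_\delta^+(w_\delta)$ and
$\varphi(w_\delta)$ solve $r_\delta x=a$, so
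$h_\delta^+(w_\delta)=u\varphi(w_\delta)$ for some $u\in R$. As
$W_\delta\subseteq Rw_\delta$, it follows that $\theta_\delta$ is
multiplication by $u$, a contradiction. \eop

\head{A construction of valuation domains}

In this section we assume CH, and we fix a field $K$ of cardinality
$\le\aleph_1$ and a set $S\subseteq\omega_1$. The letters $\gamma$ and
$\delta$ denote countable limit ordinals.

Order $G=\bigoplus_{\nu<\omega_1}\mathbb Zg_\nu$ by giving each non-zero
element the sign of its last non-zero coordinate. The subgroup
$G_\alpha=\bigoplus_{\nu<\alpha}\mathbb Zg_\nu$ is countable and convex, and
lies below $g_\alpha$. Let $K((G))$ be the Hahn field of series
$\sum k_gX^g$ with well-ordered support, let $v$ be its valuation (the least
exponent), and write $X_\nu=X^{g_\nu}$. Put
$$F_\alpha=K((G_\alpha)),\qquad F_{<\delta}=\bigcup_{\alpha<\delta}F_\alpha,
\qquad F=\bigcup_{\alpha<\omega_1}F_\alpha.$$
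By CH, $|F|=\aleph_1$. For each $\delta$, fix a strictly increasing sequence
$\langle\beta_n:n\in\omega\rangle$ cofinal in $\delta$, and let
$c_\delta=\sum_nX_{\beta_n}\in F_\delta\setminus F_{<\delta}$.

\stat{Definition 5} A {\em ball} in $F_\delta$ is a set
$$B(x,\nu)=\{z\in F_\delta:v(z-x)\ge g_\nu\}\qquad(x\in F,\ \nu<\delta).$$
A subset of $F_\delta$ is {\em coded} if it is a countable intersection of
countable unions of balls. It is {\em large} if, for every countable
$Y\subseteq F_\delta$, it contains an element transcendental over
$F_{<\delta}(Y)$.

\stat{LEMMA 6} {\it There is a field $L$ with
$F_{<\delta}\subseteq L\subseteq F_\delta$ which meets every large coded set
and does not contain $c_\delta$.}

\pf There are at most $\aleph_1^{\aleph_0}=\aleph_1$ large coded sets. List
them as $Z_\xi$ ($\xi<\rho\le\omega_1$), and choose in turn $z_\xi\in Z_\xi$
transcendental over $F_{<\delta}(c_\delta,z_\eta:\eta<\xi)$. Let
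$L=F_{<\delta}(z_\xi:\xi<\rho)$. The $z_\xi$ are algebraically independent
over $F_{<\delta}(c_\delta)$. So if $c_\delta$ were a rational function of
them over $F_{<\delta}$, clearing the denominator and comparing coefficients
would put $c_\delta$ in $F_{<\delta}$. \eop

Let $G^\delta=\bigoplus_{\nu\ge\delta}\mathbb Zg_\nu$. Collecting terms
according to the cosets of $G_\delta$ gives the usual identification of
$K((G))$ with $F_\delta((G^\delta))$. Thus every $x\in F$ is uniquely
$\sum_{g\in G^\delta}x_gX^g$ with $x_g\in F_\delta$. We call the $x_g$ the
{\em $\delta$-coefficients} of $x$.

\stat{Definition 7} Let $L_\delta$ be a field as in Lemma 6 if
$\delta\in S$, and let $L_\delta=F_\delta$ otherwise. Define
$$Q=F\cap\bigcap_\delta L_\delta((G^\delta)),\qquad
R=\{x\in Q:v(x)\ge0\}.$$

So $x\in F$ belongs to $Q$ when all its $\delta$-coefficients lie in
$L_\delta$, for every $\delta$. Being an intersection of fields, $Q$ is a
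field. It contains $K$ and all the $X^g$, because
$F_{<\delta}\subseteq L_\delta$. Hence $R$ is a valuation domain of
cardinality $\aleph_1$, with quotient field $Q$ and residue field $K$. We
represent the type $Q/R$ by
$$J=Q,\qquad A=X_0R,\qquad r_\nu=X_\nu/X_0,$$
so that $r_\nu A=X_\nu R=\{x\in Q:v(x)\ge g_\nu\}$.

\stat{LEMMA 8} {\it For each Cauchy sequence
$\langle x_\nu:\nu<\delta\rangle$ in $R$ there is a unique $z\in F_\delta$,
its {\em formal limit}, which lies in all the balls $B(x_\nu,\nu)$. If
$z\in L_\delta$, then $z\in R$; otherwise the sequence has no limit in $R$.
Consequently $\Gamma_R(Q/R)=\tilde S$.}

\pf The only possible $z$ is the series which agrees with $x_\nu$ at all
exponents below $g_\nu$, for each $\nu<\delta$, and has no other terms.
These prescriptions are consistent, and they give a well-ordered support
consisting of non-negative elements of $G_\delta$.

Suppose that $z\in L_\delta$. For $\gamma\ge\delta$, the only
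$\gamma$-coefficient of $z$ which can be non-zero is $z$ itself, and it lies
in $L_\gamma$. For $\gamma<\delta$, a non-zero $\gamma$-coefficient of $z$
comes from a coset of $G_\gamma$ in $G_\delta$. This coset lies below some
$g_\nu$ with $\nu<\delta$. The coefficient is therefore also a
$\gamma$-coefficient of $x_\nu$, and lies in $L_\gamma$. Thus $z\in R$.
Conversely, if $x\in R$ is a limit of the sequence, then $z$ is the constant
$\delta$-coefficient of $x$, so $z\in L_\delta$.

It follows that $R$ is complete at every $\delta\notin S$. If $\delta\in S$,
the finite sums $\sum_{\beta_n<\nu}X_{\beta_n}$ form a Cauchy sequence with
formal limit $c_\delta\notin L_\delta$, so $R$ is not complete at $\delta$.
\eop

We shall recognize large sets by the following standard fact about
valuations.

\stat{LEMMA 9} {\it If $F_\alpha\subseteq M\subseteq F$ and the field $M$
has finite transcendence degree over $F_\alpha$, then $g_\beta\in v(M)$ for
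only finitely many $\beta\ge\alpha$.}

\pf Let $y_1,\dots,y_m\in M$ have distinct values among the $g_\beta$ with
$\beta\ge\alpha$. Distinct monomials in the $y_i$ have values which are
distinct modulo $G_\alpha$. So the terms of a non-zero polynomial in the
$y_i$ over $F_\alpha$ have distinct values, and their sum is not $0$. Hence
$m$ is at most the transcendence degree. \eop

\head{Axiom ($S$)}

We recall the notions involved; see [EM; pp.\ 170--173]. In a poset
$\mathbb P$, larger conditions are the stronger ones. Let $\kappa$ be a
sufficiently large regular cardinal, and let $N$ range over the countable
elementary submodels of $(H(\kappa),\in)$ which contain $\mathbb P$. A
condition is {\em $N$-generic} if $\Delta\cap N$ is predense above it for
every dense set $\Delta\in N$. An {\em $N$-generic chain} is an increasing
$\omega$-sequence in $\mathbb P\cap N$ which meets every such $\Delta$. The
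poset is {\em proper} if, for a cub of $N$, each $p\in\mathbb P\cap N$ has
an $N$-generic extension. It is {\em $(\omega_1\setminus S)$-complete} if,
for a cub of $N$, every $N$-generic chain has an upper bound provided that
$N\cap\omega_1\notin S$.

The axiom Ax($S$) provides a stationary, co-stationary set
$S\subseteq\omega_1$ with the following property.

\begin{quote}
Given $\aleph_1$ dense subsets of a proper,
$(\omega_1\setminus S)$-complete poset of cardinality $\aleph_1$, some
directed subset of the poset meets all of them.
\end{quote}

\noindent
Shelah proved that if ZFC is consistent, then so is ZFC + GCH + Ax($S$); see
[Sh2] and [EM].

\stat{PROPOSITION 10} (CH) {\it Let $R$ be the ring of Definition 7, and let
$T$ be the tree of a uniserial $R$-module $U$ with base point $a$ for
$Q/X_0R$. Then $T$ is proper and $(\omega_1\setminus S)$-complete.}

\pf Let $N$ contain $R$, $U$, $a$, $T$ and
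$\langle X_\nu:\nu<\omega_1\rangle$, and put $\delta=N\cap\omega_1$. List
the dense subsets of $T$ in $N$ as $\Delta_n$ ($n\in\omega$). The nodes in
$N$ have levels below $\delta$. By elementarity, each of them has extensions
in $N$ at all higher levels below $\delta$, and in every $\Delta_n\cap N$.
For each $\nu<\delta$, the set of nodes of level $\ge\nu$ is one of the
$\Delta_n$. So an $N$-generic chain determines a branch of length $\delta$.

If $\delta\notin S$, this branch has an upper bound, by Lemmas 8 and 3(ii).
Thus $T$ is $(\omega_1\setminus S)$-complete. Moreover, for such $N$ every
$p\in T\cap N$ begins an $N$-generic chain, and an upper bound of that chain
is an $N$-generic extension of $p$.

Now let $\delta\in S$ and $p\in T\cap N$. Fix $d\in T_\delta$ and the
corresponding coordinates $u_b$. For a node $b$ of level $\nu<\delta$, let
$B_b$ be the ball $B(u_b,\nu)$ in $F_\delta$; note that
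$B_{b'}\subseteq B_b$ when $b\le b'$. Consider the coded set
$$Z=B_p\cap\bigcap_{n\in\omega}\ \bigcup_{b\in\Delta_n\cap N}B_b.$$

We claim that $Z$ is large. Let $Y=\{y_n:n\in\omega\}\subseteq F_\delta$,
and let $\langle\alpha_n:n\in\omega\rangle$ increase to $\delta$. Let $M_n$
be the field of elements of $F_\delta$ algebraic over
$F_{\alpha_n}(y_0,\dots,y_n)$. We must find a point of $Z$ outside all the
$M_n$. For this we choose $p=p_0\le p_1\le\cdots$ with
$$p_{n+1}\in\Delta_n\cap N,\qquad B_{p_{n+1}}\cap M_n=\emptyset.$$
Suppose that $p_n$ has level $\mu$. By Lemma 9 there is $\beta$ with
$\mu\le\beta<\delta$ and $g_\beta\notin v(M_n)$. Take an extension $b\in N$
of $p_n$ at level $\beta+1$, and put
$$b'=(1+X_\beta)b.$$
Then $b'\in T_{\beta+1}\cap N$, and $b'$ also extends $p_n$, because
$X_\beta p_n=0$. Since $u_{b'}\equiv(1+X_\beta)u_b$ modulo $X_{\beta+1}R$,
we have
$$v(z'-z)=g_\beta\qquad\hbox{for all }z\in B_b,\ z'\in B_{b'}.$$
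Hence one of these two balls is disjoint from $M_n$. Let $p_{n+1}$ be an
extension of the corresponding node in $\Delta_n\cap N$.

The $p_n$ determine a branch of length $\delta$. The formal limit of its
coordinates lies in every $B_{p_n}$, so it belongs to $Z$ and to no $M_n$.
This proves the claim.

By the choice of $L_\delta$ there is $z\in Z\cap L_\delta$. It lies in balls
$B_b$ with $b$ of arbitrarily high level below $\delta$, so it is the formal
limit of a Cauchy sequence in $R$. By Lemma 8, $z\in R$; and $z\in1+A$
because $z\in B_p$. By ($\dagger$), the node $zd$ extends $p$ and an element
of each $\Delta_n\cap N$. It is therefore an $N$-generic extension of $p$.
\eop

\stat{THEOREM 11} (Ax($S$) + CH) {\it Every field $K$ of cardinality
$\le\aleph_1$ is the residue field of a valuation domain $R$ of cardinality
$\aleph_1$ such that $\Gamma_R(Q/R)=\tilde S$ and all uniserial $R$-modules
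of type $Q/R$ are standard. Here $S$ is the stationary, co-stationary set
provided by the axiom.}

\pf Take the ring of Definition 7; by Lemma 8, $\Gamma_R(Q/R)=\tilde S$. Let
$U$ be uniserial of type $Q/R$, and choose a base point for $Q/X_0R$ by
Lemma 1(ii). The resulting tree has cardinality $\aleph_1$, since each level
is an orbit of $1+A$. By Proposition 10 and Ax($S$), it has a directed
subset containing nodes of arbitrarily high level. The predecessors of these
nodes form a branch of length $\omega_1$, and $U$ is standard by Lemma
3(iii). \eop

\stat{COROLLARY 12} {\it If ZFC is consistent, the conjecture $(*)$ is
independent of ZFC + GCH.}

\pf By Theorem 4 it holds in L, which satisfies GCH. By Theorem 11 it fails
in any model of ZFC + GCH + Ax($S$), since $\tilde S\ne0$. \eop

\bigskip\bigskip

\centerline{\bf REFERENCES}

\begin{description}

\item[{\rm [D]}] K. Devlin, {\bf Constructibility}, Springer-Verlag (1984).

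\item[{\rm [EM]}] P. Eklof and A. Mekler, {\bf Almost Free Modules},
North-Holland (1990).

\item[{\rm [ES1]}] P. Eklof and S. Shelah, {\it On a conjecture regarding
nonstandard uniserial modules}, Trans. Amer. Math. Soc. {\bf 340} (1993),
337--351. Theorem numbers refer to arXiv:math/9308211.

\item[{\rm [ES2]}] P. Eklof and S. Shelah, {\it Explicitly non-standard
uniserial modules}, J. Pure Appl. Algebra {\bf 86} (1993), 35--50.

\item[{\rm [FS]}] L. Fuchs and L. Salce, {\bf Modules over Valuation
Domains}, Marcel Dekker (1985).

\item[{\rm [K]}] G. Kuba, {\it Cantor sets and fields of reals},
arXiv:2007.13550.

\item[{\rm [O1]}] B. L. Osofsky, {\it Constructing nonstandard uniserial
modules over valuation domains}, Contemp. Math. {\bf 124} (1992), 151--164.

\item[{\rm [O2]}] B. L. Osofsky, {\it A construction of nonstandard
uniserial modules over valuation domains}, Bull. Amer. Math. Soc. {\bf 25}
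(1991), 89--97.

\item[{\rm [Sh1]}] S. Shelah, {\it Nonstandard uniserial module over a
uniserial domain exists}, Lecture Notes in Math. {\bf 1182}, Springer-Verlag
(1986), 135--150.

\item[{\rm [Sh2]}] S. Shelah, {\bf Proper Forcing}, Lecture Notes in Math.
{\bf 940}, Springer-Verlag (1982).

\end{description}

\end{document}
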